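\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\title[A pathwise proof for $L^q$-valued stochastic integrals]{A pathwise proof of the sharp estimates for $L^q$-valued stochastic integrals}
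\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two-sided maximal inequalities of Dirksen and Yaroslavtsev for $L^q$-valued stochastic integrals driven by an arbitrary Hilbert space-valued local martingale. Upper and lower bounds both come from the Stieltjes chain rule, so that neither decoupling nor a duality theory for spaces of predictable processes is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

To solve a stochastic evolution equation in $L^q(S)$ by a fixed point argument, one has to control the moments of a stochastic integral by predictable functionals of its integrand. For noise with jumps the right functionals were found by Dirksen \cite{Dir14} in the Poisson case and by Dirksen and Yaroslavtsev \cite{DY} in general, extending scalar inequalities of Rosenthal \cite{Ros70}, Burkholder \cite{Bur73} and Novikov \cite{Nov75}. Let $M=M^c+M^q+M^a$ be the decomposition of a local martingale in a Hilbert space $H$ into its continuous, quasi-left continuous and accessible parts. The main result of \cite{DY} states that for $1<p,q<\infty$ and every elementary predictable $\Phi$ with values in $\mathcal L(H,L^q(S))$,
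\begin{equation}\label{eq:intro}
\begin{split}
\Big(\E\sup_{t\ge0}\|(\Phi\cdot M)_t\|_q^p\Big)^{\frac1p}
&\eqsim_{p,q}\Big(\E\|\Phi q_{M^c}^{1/2}\|^p_{\gamma(L^2(\R_+,[M^c];H),L^q(S))}\Big)^{\frac1p}\\
&\qquad+\|\Phi_H\|_{\cI_{p,q}}+\|\Phi\cdot M^a\|_{\cA_{p,q}}.
\end{split}
\end{equation}
Here $\|\cdot\|_q$ is the norm of $L^q(S)$, and the three terms are defined below. The aim of this paper is a simpler proof of \eqref{eq:intro} in its full generality; see Theorem~\ref{thm:main}.

The proof in \cite{DY} starts from the $L^q$-valued Rosenthal inequalities of \cite{Dir14}. It passes to discrete martingales by decoupling, and to continuous time by two different approximation arguments, one of which involves a time change. For the lower bounds it identifies the duals of the spaces that make up $\cI_{p,q}$ and $\cA_{p,q}$. We use none of these steps. As in Marinelli's work \cite{Mar13}, we first replace the left-hand side of \eqref{eq:intro} by the norm of the pointwise square function, which is classical. The square function splits into three parts. What remains is to express its two jump parts in predictable terms, and this is a question about positive random measures.

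Let $\mu$ be an integer-valued random measure on $\R_+\times J$ with compensator $\nu$, and write $f\star\mu=\int_{\R_+\times J}f\ud\mu$. For $0<p,q<\infty$ and predictable $F:\R_+\times\Omega\times J\to L^q(S)$ put
\[
\|F\|_{\cS}=\Big(\E\big\|(|F|^2\star\nu)^{\frac12}\big\|_q^p\Big)^{\frac1p},\qquad
\|F\|_{\cD_u}=\Big(\E\big(\|F\|_q^u\star\nu\big)^{\frac pu}\Big)^{\frac1p}\quad(u=p,q).
\]
In \cite{DY} the spaces $\cS$, $\cD_q$, $\cD_p$ are called $\hat\cS^p_q$, $\hat\cD^p_{q,q}$, $\hat\cD^p_{p,q}$.

\begin{theorem}\label{thm:measure}
Let $0<p,q<\infty$. For every predictable $L^q(S)$-valued $F$,
\[
\Big(\E\big\|(|F|^2\star\mu)^{\frac12}\big\|_q^p\Big)^{\frac1p}\eqsim_{p,q}\|F\|_{\cI_{p,q}},
\]
where
\begin{equation}\label{eq:table}
\cI_{p,q}=\begin{cases}
\cS\cap\cD_q\cap\cD_p&\text{if }2\le q\le p,\\
\cS\cap(\cD_q+\cD_p)&\text{if }2\le p\le q,\\
(\cS\cap\cD_q)+\cD_p&\text{if }p<2\le q,\\
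(\cS+\cD_q)\cap\cD_p&\text{if }q<2\le p,\\
\cS+(\cD_q\cap\cD_p)&\text{if }q\le p\le2,\\
\cS+\cD_q+\cD_p&\text{if }p\le q\le2.
\end{cases}
\end{equation}
\end{theorem}

The compensator may have atoms in time, so this one theorem serves for both $M^q$ and $M^a$. To prove it we follow $\phi(x)=\|x^{1/2}\|_q^p$ along the \emph{sum} of the increasing processes obtained by integrating $|F|^2$ against $\mu$ and against $\nu$. The first process contributes increments of $\phi$, and the second contributes their linearizations. Path by path, each contribution is controlled by the process that causes it, up to a term that can be absorbed. The compensation formula then reduces everything to comparing a single increment of $\phi$ with its linearization. For the lower bounds we first remove the jumps that double the square function.

Section~\ref{sec:prelim} fixes notation. Theorem~\ref{thm:measure} is proved in Section~\ref{sec:BR}, without using any martingale inequality, and the relation to earlier work is discussed in Remark~\ref{rem:lit}. Section~\ref{sec:SI} deduces \eqref{eq:intro}. The only result on $L^q$-valued martingales quoted there is the discrete square function inequality \eqref{eq:discrete}.

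\section{Preliminaries}\label{sec:prelim}

Scalars are real, the filtration $(\cF_t)_{t\ge0}$ satisfies the usual conditions, local martingales are c\`adl\`ag, and vector-valued functions are strongly measurable. Constants in $\lesssim$ and $\eqsim$ depend only on $p$ and $q$ unless indicated otherwise, and $C_\eps$ depends only on $p,q,\eps$. Norms may be infinite, and for exponents below $1$ they are quasi-norms.

Strongly measurable functions are separably valued. We may therefore assume that $H$ is separable and that $(S,\Sigma,\rho)$ is $\sigma$-finite and non-trivial; restriction to a subset of $S$ increases none of our norms. Let $\widetilde{\mathcal P}$ be the predictable $\sigma$-algebra on $\widetilde\Omega=\R_+\times\Omega\times J$, where $J$ is a Polish space. Sets and functions on $\widetilde\Omega\times S$ are called predictable if they are $\widetilde{\mathcal P}\otimes\Sigma$-measurable. As usual, we identify predictable $L^q(S)$-valued functions on $\widetilde\Omega$ with predictable functions on $\widetilde\Omega\times S$ whose sections lie in $L^q(S)$.

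\subsection{Facts on random measures}
We use the terminology of \cite[Section II.1]{JS}. For each $\omega$, an integer-valued random measure $\mu$ is a sum of unit masses at points $(t,\beta_t)$, where $t$ runs through a countable set $\Lambda(\omega)\subset(0,\infty)$. It is optional, and there is a predictable $0<\psi\le1$ on $\widetilde\Omega$ with $\E(\psi\star\mu)<\infty$. Its compensator $\nu$ can be chosen with $\nu(\{t\}\times J)\le1$ for all $t$. We write $f\star\mu_t$ for the integral over $(0,t]\times J$. If $f\ge0$ is predictable, then the processes $f\star\mu_{t-}$ and $f\star\nu_t$ are predictable, and
\begin{equation}\label{eq:comp}
\E(f\star\mu)=\E(f\star\nu).
\end{equation}
If $f$ also depends on $s\in S$, the two processes are jointly predictable by the monotone class theorem.

We will need a truncation. Fix a strictly positive $z_0\in L^{q/2}(S)$. The process $c_t=\psi\star(\mu+\nu)_t$ has jumps at most $2$, and $c_\infty<\infty$ a.s. Hence the predictable functions $\chi_n=n\psi\one_{\{c_-\le n\}}z_0$ satisfy, almost surely,
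\begin{equation}\label{eq:trunc}
\chi_n\uparrow\infty,\qquad \chi_n\star(\mu+\nu)\le n(n+2)z_0.
\end{equation}

\subsection{Sums and intersections}
We set $\|F\|_{\cX\cap\cY}=\max\{\|F\|_\cX,\|F\|_\cY\}$ and $\|F\|_{\cX+\cY}=\inf\{\|F_1\|_\cX+\|F_2\|_\cY:F=F_1+F_2\}$, the summands being predictable. The notation $\cX\subset\cY$ means $\|F\|_\cY\lesssim\|F\|_\cX$ for all $F$, and $\cX=\cY$ means that both inclusions hold. A space is \emph{solid} if $|G|\le|F|$ implies $\|G\|\le\|F\|$. The spaces $\cS,\cD_q,\cD_p$ are solid, as are sums and intersections of solid spaces.

\begin{lemma}\label{lem:split}
If $F=F_1+\dots+F_k$ with predictable $F_i$, then there is a predictable partition $B_1,\dots,B_k$ of $\widetilde\Omega\times S$ with $|F\one_{B_i}|\le k|F_i|$. Consequently, for solid spaces,
\[
(\cX+\cY)\cap\cZ\subset(\cX\cap\cZ)+(\cY\cap\cZ),\qquad
(\cX+\cZ)\cap(\cY+\cZ)\subset(\cX\cap\cY)+\cZ.
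\]
\end{lemma}

\begin{proof}
Let $B_i$ be the set where $i$ is the first index maximizing $|F_i|$. Thus, up to a factor $2$, the norm of a sum of two solid spaces can be computed from splittings $F=F\one_B+F\one_{B^c}$. The first inclusion follows since both pieces are dominated by $|F|$. For the second, take sets $B$ and $B'$ that split $F$ in $\cX+\cZ$ and in $\cY+\cZ$, and split $F$ along $B\cap B'$.
\end{proof}

\subsection{Powers of increasing functions}
Let $\alpha>0$. Since $1-\lambda^\alpha\eqsim_\alpha1-\lambda$ on $[0,1]$,
\begin{equation}\label{eq:incr}
b^\alpha-a^\alpha\eqsim_\alpha b^{\alpha-1}(b-a)\qquad(0\le a\le b,\ b>0).
\end{equation}
Let $u\ge0$ be non-decreasing and right-continuous on $\R_+$. The Stieltjes chain rule, with \eqref{eq:incr} applied at the jumps, gives the equivalence of measures
\begin{equation}\label{eq:chain}
\mathrm d(u^\alpha)\eqsim_\alpha u^{\alpha-1}\ud u\quad\text{on }(0,\infty),\qquad\text{if }u_0>0.
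\end{equation}
If instead $u_0=0$, and $y\ge u$ is non-decreasing with $y_0>0$, then
\begin{equation}\label{eq:holder}
\int_{(0,t]}y^{\alpha-1}\ud u\lesssim_\alpha(y_t^\alpha)^{1-\theta}(u_t^\alpha)^\theta,\qquad\theta=\min\{1,1/\alpha\}.
\end{equation}
This is clear for $\alpha\ge1$. For $\alpha<1$ we have $y\ge(u+y_0)/2$, so by \eqref{eq:chain} the integral is at most a constant times $(u_t+y_0)^\alpha-y_0^\alpha\le u_t^\alpha$. Finally,
\begin{equation}\label{eq:lac}
\sum_{t:\,u_t\ge2u_{t-}}u_t^\alpha\le\frac1{1-2^{-\alpha}}\sum_t(u_t^\alpha-u_{t-}^\alpha)\lesssim_\alpha u_\infty^\alpha.
\end{equation}

\section{Burkholder-Rosenthal inequalities for random measures}\label{sec:BR}

Fix $0<p,q<\infty$ and put $r=q/2$ and $\kappa=p/q$. For $x,w\in L^r(S)$ with $x\ge0$ and $w>0$ a.e., define
\begin{align*}
m(x)&=\int_Sx^r\ud\rho,&\phi(x)&=m(x)^\kappa=\|x\|_r^{p/2}=\|x^{1/2}\|_q^p,\\
\delta(w,x)&=\phi(w+x)-\phi(w),&\ell(w,x)&=m(w)^{\kappa-1}\int_Sw^{r-1}x\ud\rho.
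\end{align*}
Up to the factor $p/2$, the function $\ell$ is the linearization of the increment $\delta$. Two applications of \eqref{eq:incr} give
\begin{equation}\label{eq:deltaell}
\delta(w,x)\eqsim\ell(w+x,x).
\end{equation}

We begin with two deterministic lemmas. The first concerns a single increment.

\begin{lemma}\label{lem:step}
We have $\delta(w,x)\lesssim\ell(w,x)+e(w,x)$, where one may take
\[
e(w,x)=\begin{cases}
m(w+x)^{\kappa-1}m(x)&\text{if }q\ge2,\\
\phi(x)&\text{if }q\le2,\\
0&\text{if }p,q\le2.
\end{cases}
\]
Conversely, $\ell(w,x)\lesssim\delta(w,x)$ under each of the following conditions:
\[
\textup{(a)}\ x\le w;\qquad\textup{(b)}\ q\ge2\text{ and }m(x)\le m(w);\qquad\textup{(c)}\ p,q\ge2.
\]
\end{lemma}

\begin{proof}
Put $y=w+x$, so that $m(y)\eqsim\max\{m(w),m(x)\}$.

Suppose that $m(x)\le m(w)$. Then $m(y)\eqsim m(w)$, and by \eqref{eq:deltaell} we only have to compare $y^{r-1}$ with $w^{r-1}$. If $r\ge1$, then $w^{r-1}\le y^{r-1}\lesssim w^{r-1}+x^{r-1}$. If $r\le1$, then $y^{r-1}\le w^{r-1}$. If $x\le w$, then $y^{r-1}\eqsim w^{r-1}$. This gives all the assertions.

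Suppose that $m(x)>m(w)$, which excludes (a) and (b). Then
\[
\delta(w,x)\le\phi(y)\eqsim\phi(x)\eqsim m(y)^{\kappa-1}m(x),
\]
which covers the first two choices of $e$. By H\"older's inequality, $\ell(w,x)$ is at least $\|w\|_r^{p/2-1}\|x\|_r$ if $r\le1$, and at most this number if $r\ge1$. For $p,q\le2$ we obtain $\ell(w,x)\ge\phi(x)\gtrsim\delta(w,x)$. For $p,q\ge2$ we obtain $\ell(w,x)\le\phi(x)$. In this case $m(y)\ge m(w)+m(x)\ge2m(w)$, so $\delta(w,x)\gtrsim\phi(y)\ge\phi(x)$.
\end{proof}

The second lemma concerns \emph{increasing paths}. By this we mean measurable functions $U\ge0$ on $\R_+\times S$ that are non-decreasing in time and satisfy $U_\infty\in L^r(S)$.

\begin{lemma}\label{lem:path}
Let $U\le Y$ be increasing paths, with $U$ right-continuous, $U_0=0$ and $Y_0>0$. Then for every $\eps>0$,
\[
\int_S\int_0^\infty m(Y_t)^{\kappa-1}Y_t^{r-1}\ud U_t\ud\rho\le\eps\phi(Y_\infty)+C_\eps\phi(U_\infty).
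\]
\end{lemma}

\begin{proof}
Let $\theta=\min\{1,1/r\}$ and $\theta'=\min\{1,1/\kappa\}$. By \eqref{eq:holder} with $\alpha=r$ and H\"older's inequality on $S$,
\[
b_t:=\int_S\int_{(0,t]}Y^{r-1}\ud U\ud\rho\le Cm(Y_t)^{1-\theta}m(U_t)^\theta\le Cm(Y_t).
\]
The quantity to be estimated is $\int_0^\infty m(Y)^{\kappa-1}\ud b$. We apply \eqref{eq:holder} again, now with $\alpha=\kappa$, $u=b/C$ and $y=m(Y)$, and get
\[
\int_0^\infty m(Y)^{\kappa-1}\ud b\lesssim\phi(Y_\infty)^{1-\theta'}b_\infty^{\kappa\theta'}\lesssim\phi(Y_\infty)^{1-\theta\theta'}\phi(U_\infty)^{\theta\theta'}.
\]
Young's inequality finishes the proof.
\end{proof}

The next lemma is the source of both the upper and the lower bounds.

\begin{lemma}\label{lem:key}
Let $g,h\ge0$ be predictable with values in $L^r(S)$, and let $z\in L^r(S)$ be strictly positive. Put
\[
X_t=g\star\mu_t,\quad A_t=h\star\nu_t,\quad Z_t=z+X_t+A_t,\quad W_t=z+X_{t-}+A_t,
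\]
and assume that $K:=\E\phi(Z_\infty)<\infty$. Then the numbers
\[
K_\delta=\E\big(\delta(W,g)\star\mu\big),\qquad K_\ell=\E\big(\ell(W,h)\star\mu\big)
\]
satisfy, for every $\eps>0$,
\begin{gather}
K\lesssim\phi(z)+K_\delta+K_\ell,\label{eq:K}\\
K_\delta\le\eps K+C_\eps\E\phi(X_\infty),\qquad K_\ell\le\eps K+C_\eps\E\phi(A_\infty).\label{eq:Kparts}
\end{gather}
\end{lemma}

\begin{proof}
Since $W$ is predictable, \eqref{eq:comp} gives $K_\ell=\E(\ell(W,h)\star\nu)$. The rest of the argument is pathwise. Applying \eqref{eq:chain} to $m(Z)$ and then to $Z(s)$ for $s\in S$, we find, as measures in time,
\[
\mathrm d\phi(Z)\eqsim m(Z)^{\kappa-1}\int_S\big(Z^{r-1}\ud Z\big)\ud\rho.
\]
Outside the countable set $\Lambda$ we have $Z=W$ and $\mathrm dZ=\mathrm dA$. At $t\in\Lambda$ we let $A$ jump first and $X$ second. By \eqref{eq:deltaell},
\[
\Delta\phi(Z)_t=\delta(Z_{t-},\Delta A_t)+\delta(W_t,\Delta X_t)\eqsim\ell(W_t,\Delta A_t)+\delta(W_t,\Delta X_t).
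\]
Adding the contributions of $\Lambda$ and of its complement yields
\[
\phi(Z_\infty)-\phi(z)\eqsim\ell(W,h)\star\nu+\delta(W,g)\star\mu,
\]
which implies \eqref{eq:K}. Next, $W+g=Z$ at the atoms of $\mu$, so $\delta(W,g)\star\mu\eqsim\ell(Z,g)\star\mu$. Now $\ell(Z,g)\star\mu$ and $\ell(W,h)\star\nu$ are the integrals in Lemma~\ref{lem:path} for $(U,Y)=(X,Z)$ and $(U,Y)=(A,W)$, respectively. Since $W_\infty=Z_\infty$, this proves \eqref{eq:Kparts}.
\end{proof}

We introduce two more solid spaces, defined in terms of $\mu$:
\[
\|F\|_\cQ=\Big(\E\big\|(|F|^2\star\mu)^{\frac12}\big\|_q^p\Big)^{\frac1p},\qquad
\|F\|_\cV=\Big(\E\big(\|F\|_q^q\star\mu\big)^{\frac pq}\Big)^{\frac1p}.
\]
Theorem~\ref{thm:measure} asserts that $\cQ=\cI_{p,q}$. Note that $\|F\|_\cQ^p=\E\phi(|F|^2\star\mu)$ and $\|F\|_\cS^p=\E\phi(|F|^2\star\nu)$, and that $\|F\|_{\cD_p}^p=\E(\|F\|_q^p\star\mu)$ by \eqref{eq:comp}.

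\begin{proposition}\label{prop:incl}
\leavevmode
\begin{itemize}
\item[(i)] If $q\ge2$, then $\cS\cap\cV\subset\cQ\subset\cS+\cD_p$. If also $p\ge2$, then $\cQ\subset\cS$.
\item[(ii)] If $q\le2$, then $\cS\cap\cD_p\subset\cQ\subset\cS+\cV$. If also $p\le2$, then $\cS\subset\cQ$.
\end{itemize}
\end{proposition}

\begin{proof}
In both steps we apply Lemma~\ref{lem:key} with $z=z_0/n$.

\emph{Step 1: upper bounds.} Take $g=h=|F|^2\wedge\chi_n$. Then $K<\infty$ by \eqref{eq:trunc}. Lemma~\ref{lem:step} gives $K_\delta\lesssim K_\ell+\E(e(W,g)\star\mu)$. We insert this in \eqref{eq:K} and use the bound on $K_\ell$ in \eqref{eq:Kparts} with a small $\eps$ to obtain
\[
K\lesssim\phi(z)+\|F\|_\cS^p+\E\big(e(W,g)\star\mu\big).
\]
The last term vanishes if $p,q\le2$, and it is at most $\|F\|_{\cD_p}^p$ if $q\le2$. If $q\ge2$, then $m$ is superadditive, so $v_t:=m(g)\star\mu_t\le m(Z_t)$. By \eqref{eq:holder} and Young's inequality,
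\[
\E\big(e(W,g)\star\mu\big)=\E\int_0^\infty m(Z)^{\kappa-1}\ud v\le\eps K+C_\eps\E v_\infty^\kappa\le\eps K+C_\eps\|F\|_\cV^p,
\]
and $\eps K$ can again be absorbed. Since $\E\phi(g\star\mu)\le K$, monotone convergence as $n\to\infty$ gives the three inclusions into $\cQ$.

\emph{Step 2: lower bounds.} Let $\|F\|_\cQ<\infty$ and take $g=|F|^2$, so that $X_t=|F|^2\star\mu_t$. Define a predictable set $B\subset\widetilde\Omega\times S$ as follows:
\begin{itemize}
\item[(a)] if $q\le2$, let $B=\{g\le X_-\}$;
\item[(b)] if $q\ge2$, let $B=\{m(g)\le m(X_-)\}\times S$;
\item[(c)] if $p,q\ge2$, let $B=\widetilde\Omega\times S$.
\end{itemize}
Each choice will give one of the three remaining inclusions. Take $h=(g\one_B)\wedge\chi_n$. Then $K<\infty$ by \eqref{eq:trunc}. As $W\ge X_-$, the pair $(W,h)$ satisfies the corresponding condition of Lemma~\ref{lem:step}, whence
\[
\ell(W,h)\lesssim\delta(W,h)\le\delta(W,g).
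\]
Thus $K_\ell\lesssim K_\delta$, and \eqref{eq:K} and \eqref{eq:Kparts} yield $\E\phi(h\star\nu)\le K\lesssim\phi(z)+\|F\|_\cQ^p$. Letting $n\to\infty$, we obtain
\[
\|F\one_B\|_\cS\lesssim\|F\|_\cQ.
\]
This settles (c), and in the other two cases it remains to estimate $F\one_{B^c}$.

In case (a), at an atom of $\mu$ and outside $B$ we have $X_t(s)\ge2X_{t-}(s)$ and $g\le X_t$. Hence \eqref{eq:lac} gives $(g^r\one_{B^c})\star\mu\lesssim X_\infty^r$ pointwise on $S$. Integrating over $S$, raising to the power $\kappa$ and taking expectations, we get $\|F\one_{B^c}\|_\cV\lesssim\|F\|_\cQ$.

In case (b), at an atom outside $B$ we have $m(X_t)\ge m(X_{t-})+m(g)\ge2m(X_{t-})$. Hence \eqref{eq:lac}, applied to $m(X)$, gives $\phi(g\one_{B^c})\star\mu\lesssim\phi(X_\infty)$. Therefore $\|F\one_{B^c}\|_{\cD_p}\lesssim\|F\|_\cQ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:measure}]
Integrals against $\mu$ are sums. The monotonicity of $\ell^u$-norms in $u$ and Minkowski's inequality therefore give
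\begin{equation}\label{eq:trivial}
\begin{aligned}
\cQ&\subset\cV\ \text{ if }q\ge2,&\qquad\cQ&\subset\cD_p\ \text{ if }p\ge\max\{2,q\},\\
\cV&\subset\cQ\ \text{ if }q\le2,&\cD_p&\subset\cQ\ \text{ if }p\le\min\{2,q\}.
\end{aligned}
\end{equation}
Together with Proposition~\ref{prop:incl}, this shows that
\begin{equation}\label{eq:same}
\cQ=\cS\cap\cV\ \text{ if }p,q\ge2,\qquad\cQ=\cS+\cV\ \text{ if }p,q\le2.
\end{equation}

To identify $\cV$, we apply \eqref{eq:same} to the scalar function $f=\|F\|_q^{q/2}$, with $S$ a single point and both exponents equal to $2\kappa$. The $2\kappa$-th powers of the norms of $f$ in the corresponding spaces $\cQ$, $\cS$ and $\cV$ are $\|F\|_\cV^p$, $\|F\|_{\cD_q}^p$ and $\|F\|_{\cD_p}^p$. The same holds for $f\one_B$ and $F\one_B$ whenever $B\in\widetilde{\mathcal P}$. By Lemma~\ref{lem:split} we conclude that
\[
\cV=\cD_q\cap\cD_p\ \text{ if }p\ge q,\qquad\cV=\cD_q+\cD_p\ \text{ if }p\le q.
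\]
Inserting this in \eqref{eq:same} proves four of the six cases.

For the other two we combine the description of $\cV$ with Proposition~\ref{prop:incl}, \eqref{eq:trivial} and Lemma~\ref{lem:split}. If $q<2\le p$, then
\[
\cQ\subset(\cS+\cV)\cap\cD_p\subset(\cS+\cD_q)\cap\cD_p\subset(\cS\cap\cD_p)+\cV\subset\cQ.
\]
If $p<2\le q$, then
\[
\cQ\subset(\cS+\cD_p)\cap(\cD_q+\cD_p)\subset(\cS\cap\cD_q)+\cD_p\subset(\cS\cap\cV)+\cD_p\subset\cQ.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:lit}
The closest earlier work is that of Marinelli \cite{Mar13} on integrals against $\mu-\nu$. The passage to the pointwise square function, and the use of $\cV$ and of inclusions like \eqref{eq:trivial}, already occur there. He proves the upper bounds case by case, using the scalar Novikov inequalities, Lenglart domination, a Davis decomposition, a lemma of Lenglart, L\'epingle and Pratelli, and inductions on the exponents. For the lower bounds he appeals to the duality $\cI_{p,q}^*=\cI_{p',q'}$, which is proved in the appendix of \cite{DY} for compensators that are non-atomic in time. Later, Veraar and Yaroslavtsev \cite{VY} and Yaroslavtsev \cite{YarBDG} obtained two-sided estimates in larger classes of UMD spaces, with right-hand sides that are not predictable. The estimates of \cite{YarTan} are predictable, but are expressed through decoupled processes rather than through \eqref{eq:table}.

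Several ingredients above are classical. Removing the jumps that double a running quantity is the idea of Davis \cite{Dav70}. Weighting by a power of a running square function, together with \eqref{eq:incr}, is familiar from Garsia's notes \cite{Gar73}. This device also drives the constructive Davis decompositions of \cite{JP14,RWX}, which concern a single exponent, and it appears in the duality proofs of \cite{DY}. The inclusion $\cQ\subset\cS$ for $p,q\ge2$ is a known lattice version of the dual Doob inequality. What we have not found in the literature is the use of Lemmas~\ref{lem:path} and~\ref{lem:key} to treat two exponents and both directions at once.
\end{remark}

\section{Sharp bounds for stochastic integrals}\label{sec:SI}

From now on $1<p,q<\infty$.

\subsection{The square function}
For every finite martingale difference sequence $(d_k)$ in $L^p(\Omega;L^q(S))$,
\begin{equation}\label{eq:discrete}
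\E\Big\|\sum_kd_k\Big\|_q^p\eqsim\E\Big\|\Big(\sum_k|d_k|^2\Big)^{\frac12}\Big\|_q^p.
\end{equation}
This classical inequality is the UMD property of $L^q(S)$ combined with the Kahane--Khintchine inequalities; see \cite[Chapter 4]{HNVW} or \cite{Rub86}.

Let $N=\sum_{i=1}^dN^ix_i$, with real local martingales $N^i$ and linearly independent $x_i\in L^q(S)$. We write $[N]=\sum_{i,k}[N^i,N^k]x_ix_k$ for its pointwise quadratic variation. The following lemma is a special case of the main result of \cite{VY}. We include a proof, whose duality step is taken from \cite{Mar13}.

\begin{lemma}\label{lem:BDG}
If $N$ is as above and $N_0=0$, then $\E\sup_{t\ge0}\|N_t\|_q^p\eqsim\E\|[N]_\infty^{1/2}\|_q^p$.
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $N$ is constant after a fixed time $T$. The function $(a_{ik})\mapsto\|(\sum a_{ik}x_ix_k)^{1/2}\|_q$ is continuous and positive on the compact set of positive semidefinite matrices of trace one. So $\|[N]_T^{1/2}\|_q$ is comparable to $(\sum_i[N^i]_T)^{1/2}$, with constants depending on the $x_i$. By the scalar Burkholder-Davis-Gundy inequality, either side of the assertion is finite exactly when $N$ is an $L^p$-bounded martingale, and we assume this.

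Choose partitions of $[0,T]$ along which the discrete covariations converge a.s.\ to $[N^i,N^k]_T$. Then \eqref{eq:discrete} and Fatou's lemma give $\E\|[N]_T^{1/2}\|_q^p\lesssim\E\|N_T\|_q^p$.

For the converse, let $\xi$ be a simple $L^{q'}(S)$-valued random variable and put $L_t=\E(\xi|\cF_t)-\E(\xi|\cF_0)$. The Kunita--Watanabe and H\"older inequalities give
\[
\E\langle N_T,\xi\rangle=\E\int_S[N,L]_T\ud\rho\le\big(\E\|[N]_T^{1/2}\|_q^p\big)^{\frac1p}\big(\E\|[L]_T^{1/2}\|_{q'}^{p'}\big)^{\frac1{p'}}.
\]
By the estimate just proved, the last factor is $\lesssim\|\xi\|_{L^{p'}(\Omega;L^{q'}(S))}$. Now take the supremum over $\xi$ in the unit ball and apply Doob's inequality.
\end{proof}

\subsection{Martingales with accessible jumps}
Let $\cM^a$ be the class of $L^q(S)$-valued local martingales $N$ with $N_0=0$ that are purely discontinuous and have accessible jumps. That is, $\langle N,x^*\rangle$ is purely discontinuous for each $x^*\in L^{q'}(S)$, and $N$ jumps only at a sequence $(\tau_n)$ of positive predictable times with disjoint graphs. Write $\E_{\tau_n-}=\E(\,\cdot\,|\cF_{\tau_n-})$, and let quantities evaluated at $\tau_n$ vanish on $\{\tau_n=\infty\}$. Following \cite{DY}, put
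\begin{align*}
\|N\|_{\widetilde\cS}&=\Big(\E\Big\|\Big(\sum_n\E_{\tau_n-}|\Delta N_{\tau_n}|^2\Big)^{\frac12}\Big\|_q^p\Big)^{\frac1p},\\
\|N\|_{\widetilde\cD_u}&=\Big(\E\Big(\sum_n\E_{\tau_n-}\|\Delta N_{\tau_n}\|_q^u\Big)^{\frac pu}\Big)^{\frac1p}\qquad(u=p,q).
\end{align*}
The sums are integrals against the compensator of the jump measure of $N$, so they do not depend on the choice of $(\tau_n)$. The norm of $\cA_{p,q}$ is given by \eqref{eq:table} with $\widetilde\cS,\widetilde\cD_q,\widetilde\cD_p$ in place of $\cS,\cD_q,\cD_p$. The infima now run over decompositions into martingales belonging to $\cM^a$.

\begin{proposition}\label{prop:acc}
For every $N\in\cM^a$,
\[
\Big(\E\Big\|\Big(\sum_t|\Delta N_t|^2\Big)^{\frac12}\Big\|_q^p\Big)^{\frac1p}\eqsim\|N\|_{\cA_{p,q}}.
\]
\end{proposition}

\begin{proof}
Given $\cF_{\tau_n}$-measurable marks $\eta_n$ in a Polish space $J$, let $\mu$ be the integer-valued random measure with unit masses at the points $(\tau_n,\eta_n)$, $\tau_n<\infty$. Its compensator is carried by the graphs $[\tau_n]$, and for predictable $f\ge0$,
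\begin{equation}\label{eq:acc}
f\star\nu=\sum_n\E_{\tau_n-}f(\tau_n,\eta_n);
\end{equation}
see \cite[II.1.11]{JS}.

\emph{Step 1: upper bound.} Each line of \eqref{eq:table} involves at most one decomposition, into at most three terms. So let $N=N^1+N^2+N^3$ in $\cM^a$, where some terms may be zero, and let $(\tau_n)$ exhaust the jumps of all three. Take the marks $\eta_n=(\Delta N^i_{\tau_n})_{i=1}^3$, which lie in a separable closed subspace $J$ of $L^q(S)^3$. Let $F_1,F_2,F_3$ be the coordinate maps on $J$, and let $F$ be their sum. By \eqref{eq:acc}, the norms of $F$ and $F_i$ in $\cS,\cD_q,\cD_p$ equal those of $N$ and $N^i$ in $\widetilde\cS,\widetilde\cD_q,\widetilde\cD_p$. The left-hand side of the assertion is $\|F\|_\cQ$. We apply Theorem~\ref{thm:measure} and take the infimum over the decompositions.

\emph{Step 2: lower bound.} Now take $\eta_n=\Delta N_{\tau_n}$ and $F(t,\omega,x)=x$, and assume that $\|F\|_\cQ<\infty$. Theorem~\ref{thm:measure} provides a decomposition of $F$, and we have to turn its pieces into martingales. For predictable $G$ with $|G|\le|F|$ put $G_n=G(\tau_n,\eta_n)\in L^p(\Omega;L^q(S))$ and
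\[
G^\circ=G-\sum_n\one_{[\tau_n]}\E_{\tau_n-}G_n.
\]
This function is predictable, and its value at $(\tau_n,\eta_n)$ is $G_n^\circ=G_n-\E_{\tau_n-}G_n$. By \eqref{eq:acc} and the conditional Jensen inequality, $\|G^\circ\|\le2\|G\|$ in each of $\cS,\cD_q,\cD_p$. Since $G\mapsto G^\circ$ is additive, Lemma~\ref{lem:split} gives $\|G^\circ\|_{\cI_{p,q}}\lesssim\|G\|_{\cI_{p,q}}$. Theorem~\ref{thm:measure} turns this into a form of Stein's inequality:
\begin{equation}\label{eq:stein}
\|G^\circ\|_\cQ\lesssim\|G\|_\cQ.
\end{equation}

Each process $G_n^\circ\one_{[\tau_n,\infty)}$ is a purely discontinuous $L^p$-martingale. Lemma~\ref{lem:BDG} extends to finite sums of such processes, by approximating each $G_n$ in $L^p(\Omega;L^q(S))$ with simple $\cF_{\tau_n}$-measurable functions. Applying \eqref{eq:stein} to the restriction of $G$ to $\bigcup_{k<n\le l}[\tau_n]$, we get
\[
\E\sup_{t\ge0}\Big\|\sum_{k<n\le l}G_n^\circ\one_{\{\tau_n\le t\}}\Big\|_q^p\lesssim\E\Big\|\Big(\sum_{n>k}|\Delta N_{\tau_n}|^2\Big)^{\frac12}\Big\|_q^p,
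\]
which tends to $0$ as $k\to\infty$. Hence $N^G=\sum_nG_n^\circ\one_{[\tau_n,\infty)}$ defines an $L^p$-bounded martingale. A subsequence of the partial sums converges uniformly a.s., so $N^G$ has the jumps $G_n^\circ$ at the times $\tau_n$ and no others. It is purely discontinuous, because orthogonality to bounded continuous martingales passes to $L^p$-limits.

Thus $G\mapsto N^G$ is an additive map into the martingales in $\cM^a$. By \eqref{eq:acc}, each of the three norms of $N^G$ is at most twice the corresponding norm of $G$. Moreover, $N^F=N$, since $\E_{\tau_n-}\Delta N_{\tau_n}=0$ and a purely discontinuous local martingale starting at $0$ is determined by its jumps \cite[I.4.19]{JS}. By Lemma~\ref{lem:split}, the infimum in $\|F\|_{\cI_{p,q}}$, if there is one, is attained up to a constant by pieces $F\one_{B_i}$. The martingales $N^{F\one_{B_i}}$ add up to $N$, and therefore
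\[
\|N\|_{\cA_{p,q}}\lesssim\|F\|_{\cI_{p,q}}\lesssim\|F\|_\cQ.\qedhere
\]
\end{proof}

\subsection{General local martingales}
Let $M$ be an $H$-valued local martingale with canonical decomposition $M=M^c+M^q+M^a$. Thus $M^c$ is a continuous local martingale, $M^q$ and $M^a$ are purely discontinuous local martingales, $M^q$ a.s.\ does not jump at any given predictable time, $M^a$ has accessible jumps, and $M^c_0=M^q_0=0$. Let $q_{M^c}$ be the positive operator-valued density determined by
\[
[\langle M^c,h\rangle,\langle M^c,h'\rangle]_t=\int_0^t\langle q_{M^c}h,h'\rangle\ud[M^c]\qquad(h,h'\in H);
\]
see \cite[Section 14.3]{MP}. Let $\mu^{M^q}$ be the jump measure of $M^q$ on $\R_+\times H$, with compensator $\nu^{M^q}$.

An elementary predictable process has the form $\Phi h=\sum_{i=1}^d\langle\varphi_i,h\rangle x_i$. Here $x_i\in L^q(S)$, and each $\varphi_i$ is a finite sum of processes $\one_{(a,b]\times E}\,h'$ with $0\le a<b<\infty$, $E\in\cF_a$ and $h'\in H$. We put $\Phi\cdot M=\sum_i(\int\langle\varphi_i,\mathrm dM\rangle)x_i$ and $\Phi_H(t,\omega,h)=\Phi(t,\omega)h$.

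For each $\omega$, we identify $\Phi q_{M^c}^{1/2}$ with the finite rank operator $R:f\mapsto\int\Phi q_{M^c}^{1/2}f\ud[M^c]$ from $L^2(\R_+,[M^c];H)$ to $L^q(S)$. Its $\gamma$-norm is $\|R\|_\gamma=(\E'\|\sum_n\gamma_nRe_n\|_q^2)^{1/2}$, where $(e_n)$ is an orthonormal basis and the $\gamma_n$ are independent standard Gaussian variables on an auxiliary probability space.

\begin{theorem}[Dirksen and Yaroslavtsev \cite{DY}]\label{thm:main}
Let $1<p,q<\infty$, let $M=M^c+M^q+M^a$ be as above, and let $\Phi$ be elementary predictable with values in $\mathcal L(H,L^q(S))$. Then for all $0\le t\le\infty$,
\begin{align*}
\Big(\E\sup_{0\le u\le t}\|(\Phi\cdot M)_u\|_q^p\Big)^{\frac1p}
&\eqsim_{p,q}\Big(\E\|\Phi q_{M^c}^{1/2}\one_{[0,t]}\|^p_{\gamma(L^2(\R_+,[M^c];H),L^q(S))}\Big)^{\frac1p}\\
&\qquad+\|\Phi_H\one_{[0,t]}\|_{\cI_{p,q}}+\|(\Phi\one_{[0,t]})\cdot M^a\|_{\cA_{p,q}},
\end{align*}
where $\cI_{p,q}$ is taken with respect to $\nu^{M^q}$.
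\end{theorem}

\begin{proof}
Replacing $\Phi$ by $\Phi\one_{[0,t]}$, we may take $t=\infty$. Elementary integrals preserve continuity and pure discontinuity, and $\Delta(\Phi\cdot M)=\Phi\Delta M$. In particular, $\Phi\cdot M^c$ is the continuous part of $\Phi\cdot M$, and $\Phi\cdot M^a\in\cM^a$. Since $M^q$ and $M^a$ have no common jumps,
\[
[\Phi\cdot M]_\infty=[\Phi\cdot M^c]_\infty+|\Phi_H|^2\star\mu^{M^q}+\sum_u|\Delta(\Phi\cdot M^a)_u|^2.
\]
Call the three terms $T_1,T_2,T_3$. They are non-negative, so by Lemma~\ref{lem:BDG} the left-hand side of the theorem is equivalent to $\sum_{i=1}^3(\E\|T_i^{1/2}\|_q^p)^{1/p}$. The second summand is equivalent to $\|\Phi_H\|_{\cI_{p,q}}$ by Theorem~\ref{thm:measure}. The third is equivalent to $\|\Phi\cdot M^a\|_{\cA_{p,q}}$ by Proposition~\ref{prop:acc}.

For the first, note that $Rf=\sum_i\langle q_{M^c}^{1/2}\varphi_i,f\rangle x_i$, with the inner product of $L^2(\R_+,[M^c];H)$. By Parseval's identity,
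\[
\sum_n|Re_n|^2=\sum_{i,k}x_ix_k\int_0^\infty\langle q_{M^c}\varphi_i,\varphi_k\rangle\ud[M^c]=T_1.
\]
The Kahane--Khintchine inequality and Fubini's theorem now give, almost surely,
\[
\|R\|_\gamma\eqsim_q\Big(\E'\Big\|\sum_n\gamma_nRe_n\Big\|_q^q\Big)^{\frac1q}\eqsim_q\|T_1^{1/2}\|_q.\qedhere
\]
\end{proof}

\begin{remark}
The two inequalities from which \cite{DY} derives Theorem~\ref{thm:main} also follow. Proposition~\ref{prop:acc} for the filtration $(\cF_{\lfloor t\rfloor})$ and $\tau_n=n$, together with \eqref{eq:discrete}, is the $L^q$-valued Burkholder-Rosenthal inequality. Next, let $\mu$ be integer-valued with $\nu$ non-atomic in time, and let $F$ be simple and predictable with $\E(\one_{\{F\ne0\}}\star\mu)<\infty$. Then $N_t=F\star(\mu-\nu)_t$ satisfies $[N]_\infty=|F|^2\star\mu$, so Lemma~\ref{lem:BDG} and Theorem~\ref{thm:measure} give $\E\sup_t\|N_t\|_q^p\eqsim\|F\|_{\cI_{p,q}}^p$. Our argument works pointwise on $S$, and it does not address the noncommutative Burkholder-Rosenthal inequality that is also discussed in \cite{DY}.
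\end{remark}

\end{document}
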